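\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[unicode=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\p}{\mathfrak p}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}

\begin{document}
\title[Prescribed determinants over Hermite rings]{Prescribed determinants over Hermite rings: Lorenzini's conditions $J_{n,r}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A commutative ring $R$ is a $J_{n,r}$ ring if the determinant takes every value on each nonempty solution set of $r$ linear equations in the entries of an $n\times n$ matrix. We show that $R$ is a $J_{2,1}$ ring iff it is a Hermite ring, $2\Pic(R)=0$, and $\Pic(R)\to\Pic(R/Ra)$ is surjective for all $a\in R$. We prove that all Hermite rings are $J_{n,r}$ rings for $r\le n-2$ and that all elementary divisor rings are $J_{n,r}$ rings for $r\le n-1$. For each $m\ge 2$ we construct a Hermite ring which is a $J_{n,n-1}$ ring iff $m$ divides $n$. In particular, a $J_{2,1}$ ring need not be an elementary divisor ring, which settles a problem of Lorenzini and Fresnel. As an application we determine all the families of conditions $J_{n,r}$ that characterize elementary divisor rings.
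\end{abstract}

\maketitle

\section{Introduction}\label{S1}

All rings are commutative with $1$. For a ring $R$ and $n\in\mathbb N=\{1,2,\ldots\}$, we write $\M_n(R)$ for the algebra of $n\times n$ matrices over $R$ and $SL_n(R)$ for the group of those of determinant $1$. An \emph{invertible} module is a finitely generated projective module of rank $1$; the Picard group $\Pic(R)$ is written additively. An element of a finitely generated projective module is \emph{unimodular} if some linear form takes the value $1$ on it. The ring $R$ is a \emph{Hermite ring} if every element of $R^2$ is a multiple of a unimodular one. It is an \emph{elementary divisor ring} if every matrix over $R$ is equivalent to a diagonal matrix in which each diagonal entry divides the next.

In this paper we study the following conditions, taken from \cite{lor}, Def.\ 4.6 and \cite{CPV2}, Def.\ 1.10.

\begin{definition}\label{def1}
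Let $(n,r)\in\mathbb N^2$ with $n>r$. We say that $R$ is:

\medskip\textbf{(1)} a $J_{n,r}$ ring if for all $R$-linear maps $L:\M_n(R)\to R^r$, all $\nu\in\im(L)$ and all $\Delta\in R$, there exists $X\in\M_n(R)$ with $L(X)=\nu$ and $\det(X)=\Delta$;

\smallskip\textbf{(2)} a $WJ_{2,1}$ ring if this holds for $(n,r)=(2,1)$ and all surjective $L$.
\end{definition}

Lorenzini proved that elementary divisor rings are $J_{n,1}$ rings and that $J_{2,1}$ rings are Hermite rings (see \cite{lor}, Props.\ 4.8 and 4.11). Fresnel proved that Euclidean domains satisfy all the conditions $J_{n,r}$ (see \cite{fre}, Thm.\ 1.1). Both raised the problem of whether $J_{2,1}$ rings are elementary divisor rings (see \cite{lor}, p.\ 618 and \cite{fre}, Subsect.\ 3.1; we follow the account in \cite{CPV2}, Sect.\ 1).

The closest earlier result is due to C\u{a}lug\u{a}reanu, Pop and Vasiu. They showed that a $J_{2,1}$ ring is an elementary divisor ring iff it is a $\Pi_2$ ring, i.e., iff its invertible modules generated by two elements are free (see \cite{CPV2}, Thm.\ 1.11 and \cite{CPV1}, Thm.\ 1.4). This solves the problem for domains and leaves open whether the $\Pi_2$ condition is automatic. Their tool is the following notion: a unimodular $A\in\M_2(R)$ is \emph{determinant liftable} if it is congruent modulo $R\det(A)$ to a unimodular matrix of determinant $0$. More recently, H\"agg and M\"ortberg \cite{HM} constructed a B\'ezout domain which is not an elementary divisor ring. By the result just quoted it is not a $J_{2,1}$ ring, so it does not decide the problem.

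Our first theorem, proved in Section \ref{S3}, describes all $J_{2,1}$ rings.

\begin{theorem}\label{TH1}
For a ring $R$ the following properties hold.

\medskip\textbf{(1)} The ring $R$ is a $WJ_{2,1}$ ring iff all unimodular matrices in $\M_2(R)$ are determinant liftable and all invertible $R$-modules generated by two elements are self-dual.

\smallskip\textbf{(2)} The ring $R$ is a $J_{2,1}$ ring iff it is a Hermite ring, $2\Pic(R)=0$, and the homomorphism $\Pic(R)\to\Pic(R/Ra)$ is surjective for each $a\in R$.
\end{theorem}

In \cite{CPV2}, Cor.\ 1.12 the conditions $J_{n,1}$ are obtained for rings that are both $J_{2,1}$ and $\Pi_2$. For $n\ge 3$ the Hermite property suffices, and it allows many more equations. This is proved in Section \ref{S4}.

\begin{theorem}\label{TH2}
Each Hermite ring $R$ is a $J_{n,r}$ ring for all $(n,r)$ with $1\le r\le n-2$. Moreover, for such $(n,r)$ and each surjective $R$-linear map $L:\M_n(R)\to R^r$, there exist $g,h\in SL_n(R)$ such that $T\mapsto L(gTh^{\mathsf T})$ maps the strictly upper triangular matrices onto $R^r$.
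\end{theorem}

Theorem \ref{TH2} applies to all B\'ezout domains, including the one of \cite{HM}. The remaining case $r=n-1$ is of a different nature, as we show in Section \ref{S5}.

\begin{theorem}\label{TH3}
For $n\ge 2$ the following properties hold.

\medskip\textbf{(1)} If $R$ is a $J_{n,n-1}$ ring, then $R$ is a Hermite ring and $n\Pic(R/\mathfrak i)=0$ for each ideal $\mathfrak i$ of $R$.

\smallskip\textbf{(2)} Each elementary divisor ring is a $J_{n,r}$ ring for all $r\in\{1,\ldots,n-1\}$.
\end{theorem}

Part (2) contains both Fresnel's theorem and \cite{lor}, Prop.\ 4.8. For $n=2$, a self-duality statement close to part (1) is in \cite{CPV3}, Thm.\ 1.17(2). The next theorem, proved in Section \ref{S7}, shows that the integer $n$ in part (1) is optimal and that Theorem \ref{TH2} does not extend to $r=n-1$ for any $n$.

\begin{theorem}\label{TH4}
For each integer $m\ge 2$ there exists a Hermite ring $R_m$ such that $\Pic(R_m)$ has exponent $m$ and, for every $n\ge 2$, $R_m$ is a $J_{n,n-1}$ ring iff $m$ divides $n$.
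\end{theorem}

By Theorem \ref{TH3}(2), no $R_m$ is an elementary divisor ring. Taking $m=2$ we get a negative solution of the problem of Lorenzini and Fresnel.

\begin{corollary}\label{C1}
There exists a $J_{2,1}$ ring which is not an elementary divisor ring. Thus the $\Pi_2$ condition cannot be removed from \cite{CPV2}, Thm.\ 1.11(2).
\end{corollary}

The same problem can be posed for any family of conditions $J_{n,r}$, and we get a complete answer.

\begin{corollary}\label{C2}
Let $\mathcal S$ be a set of pairs $(n,r)\in\mathbb N^2$ with $n>r$. Then the following statements are equivalent.

\medskip\textbf{(1)} The elementary divisor rings are exactly the rings that are $J_{n,r}$ rings for all $(n,r)\in\mathcal S$.

\smallskip\textbf{(2)} The integers $n$ with $(n,n-1)\in\mathcal S$ generate the unit ideal of $\mathbb Z$.

\medskip
In particular, $R$ is an elementary divisor ring iff it is both a $J_{2,1}$ ring and a $J_{3,2}$ ring.
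\end{corollary}

\begin{proof}
Assume (2). Elementary divisor rings satisfy all the conditions by Theorem \ref{TH3}(2). Conversely, if $R$ satisfies those in $\mathcal S$, then by Theorem \ref{TH3}(1) it is a Hermite ring with $\Pic(R/Ra)=0$ for all $a\in R$. Such a ring is an elementary divisor ring by \cite{CPV3}, Thm.\ 1.2 (cf.\ \cite{WW}, Thm.\ 2.1). If (2) fails, some $m\ge 2$ divides all $n$ with $(n,n-1)\in\mathcal S$. Then $R_m$ satisfies all the conditions in $\mathcal S$ by Theorems \ref{TH2} and \ref{TH4}, so (1) fails.
\end{proof}

We do not know whether the converse of Theorem \ref{TH3}(1) holds for $n\ge 3$. We prove it only for rings of complex valued continuous functions on compact spaces of dimension at most $2$ (see Proposition \ref{P2}). We also do not know whether, for a single $n\ge 3$, each $J_{n,n-1}$ domain is an elementary divisor ring.

Section \ref{S2} proves the avoidance lemma for Hermite rings on which Sections \ref{S3} to \ref{S5} rely. Section \ref{S6} develops its topological counterpart, which is needed for Theorem \ref{TH4}.

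\section{Avoiding subspaces of codimension two}\label{S2}

Quotients of Hermite rings are Hermite rings. Over a Hermite ring, every matrix becomes lower triangular after right multiplication by an invertible matrix (see \cite{GH2}, Thm.\ 3). This has the following consequences for a Hermite ring $R$.

\medskip\textbf{(H1)} Each element of $R^k$ is a multiple of a unimodular one. For $k\ge 2$, each unimodular element of $R^k$ is the first column of a matrix in $SL_k(R)$.

\smallskip\textbf{(H2)} If $L:R^k\to R^r$ is $R$-linear and $k>r$, then $R^k$ has a basis whose last $k-r$ vectors lie in $\Ker(L)$.

\medskip
By (H2) there is a surjective $L':R^k\to R^r$ with $\Ker(L')\subseteq\Ker(L)$. Hence, over a Hermite ring, it suffices to check condition $J_{n,r}$ for surjective $L$.

For $\p\in\Spec R$, let $\kappa(\p)$ be its residue field and let $x(\p)\in\kappa(\p)^k$ be the image of $x\in R^k$. For $c\in R$ let $D(c):=\{\p\,|\,c\notin\p\}$. A subset of $\Spec R$ is \emph{constructible} if it is a finite Boolean combination of sets $D(c)$.

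\begin{definition}\label{def2}
Fix a subset $\mathcal X\subseteq R^k$ and, for each $\p$ in a subset $\Sigma\subseteq\Spec R$, a set of `good' elements of $\kappa(\p)^k$. We say that $\Sigma$ is reachable if for all $c\in R$ and $x_0\in\mathcal X$ there exists $x\in\mathcal X$ congruent to $x_0$ modulo $Rc$ such that $x(\p)$ is good for all $\p\in\Sigma\cap D(c)$.
\end{definition}

\begin{lemma}\label{L1}
A finite union of reachable constructible sets is reachable.
\end{lemma}

\begin{proof}
Choose $f_1,\ldots,f_s\in R$ such that each of the given sets is a union of sets
$$\Sigma_I:=\{\p\,|\,f_i\notin\p\ \textup{iff}\ i\in I\},\qquad I\subseteq\{1,\ldots,s\}.$$
Let $f_I:=\prod_{i\in I}f_i$, so $\Sigma_I\subseteq D(f_I)$. Each $\Sigma_I$ contained in one of the given sets is reachable. Starting from $x_0$, we treat these sets in order of nondecreasing $|I|$: we change the current point modulo $Rcf_I$ to make it good on $\Sigma_I\cap D(cf_I)=\Sigma_I\cap D(c)$. If $\Sigma_J$ was treated earlier, then $I\not\subseteq J$. So $f_I\in\p$ for all $\p\in\Sigma_J$, and the change does not affect the values on $\Sigma_J$.
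\end{proof}

A family $(\Lambda_\p)_{\p\in\Sigma}$ of possibly empty affine subspaces $\Lambda_\p\subseteq\kappa(\p)^k$ is called \emph{constructible} if $\Sigma$ is a finite union of constructible sets, on each of which $\Lambda_\p$ is the solution set of one finite system of affine linear equations with coefficients in $R$. Subdividing according to the vanishing of minors and using Cramer's rule, we see that the locus on which $\Lambda_\p$ has a given dimension is constructible. In the same way, a family of linear subspaces is constructible iff it is piecewise spanned by finitely many vectors of $R^k$. So constructible families are stable under intersections, products, inverse images by affine maps defined over $R$ and, for linear subspaces, under sums, annihilators and images by $R$-linear maps.

\begin{lemma}\label{L2}
Let $R$ be a Hermite ring. Let $(\Lambda_\p)_{\p\in\Sigma}$ be a constructible family such that each $\Lambda_\p$ is empty or has codimension at least $2$ in $\kappa(\p)^k$. Then for all $c\in R$ and $x_0\in R^k$ there exists $x\in x_0+cR^k$ with $x(\p)\notin\Lambda_\p$ for all $\p\in\Sigma\cap D(c)$.
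\end{lemma}

\begin{proof}
The locus where $\Lambda_\p$ is empty needs no argument. So by Lemma \ref{L1} we can assume that there are affine linear forms $\lambda_1,\lambda_2$ over $R$ which vanish on all the $\Lambda_\p$, and a $2\times 2$ minor $d$ of their linear parts $\lambda_1',\lambda_2'$ with $\Sigma\subseteq D(d)$. Cramer's rule gives $y_1,y_2\in R^k$ with $\lambda_i'(y_j)=d\delta_{ij}$. Write $\bigl(\lambda_1(x_0),\lambda_2(x_0)\bigr)=e(a,b)$ with $aa'+bb'=1$, and let $x:=x_0+c(b'y_1-a'y_2)$. Then
$$b\lambda_1(x)-a\lambda_2(x)=cd(bb'+aa')=cd.$$
Thus $\lambda_1(x)$ and $\lambda_2(x)$ do not both vanish at a point of $\Sigma\cap D(c)$.
\end{proof}

The next consequence is presumably known (cf.\ \cite{WW}, Cor.\ 3.2).

\begin{corollary}\label{C3}
Let $R$ be a Hermite ring and let $P$ be a finitely generated projective $R$-module of constant rank $j$. Then the following properties hold.

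\medskip\textbf{(1)} If $j\ge 2$ and $c\in R$, then each unimodular element of $P/cP$ lifts to a unimodular element of $P$.

\smallskip\textbf{(2)} If $j\ge 1$, then $P\cong\det(P)\oplus R^{j-1}$. In particular, $N\oplus N^{-1}\cong R^2$ for each invertible $R$-module $N$.
\end{corollary}

\begin{proof}
Write $P=\im(e)$ with $e\in\M_k(R)$ idempotent. An element of $P$ is unimodular iff it is nonzero at each $\p\in\Spec R$. So part (1) follows from Lemma \ref{L2} applied to $\Lambda_\p:=\Ker\bigl(e(\p)\bigr)$. Taking $c=1$, we can split off a summand $R$ whenever $j\ge 2$. Part (2) follows by induction.
\end{proof}

\section{Proof of Theorem \ref{TH1}}\label{S3}

The surjective linear forms on $\M_2(R)$ are the maps $X\mapsto\Tr(AX)$ with $A$ unimodular. By \cite{CPV2}, Thm.\ 1.2, such an $A$ is determinant liftable iff
\begin{equation}\label{EQ1}
\textup{there exists $C\in\M_2(R)$ with $\Tr(AC)=1$ and $\det(C)=0$.}
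\end{equation}

\begin{lemma}\label{L3}
For a unimodular $A\in\M_2(R)$ the following statements are equivalent.

\medskip\textbf{(1)} The matrix $A$ is determinant liftable.

\smallskip\textbf{(2)} There are decompositions $R^2=N\oplus N'=M\oplus M'$ into invertible modules such that $A$ maps $N$ isomorphically onto $M$ and maps $N'$ into $M'$.

\smallskip\textbf{(3)} There is a direct summand $N$ of $R^2$ of rank $1$ such that $A|_N$ is a split injection.
\end{lemma}

\begin{proof}
Let $C$ be as in (\ref{EQ1}). The matrices $e:=CA$ and $f:=AC$ have trace $1$ and determinant $0$, so they are idempotents of rank $1$. As $Ae=fA$ and $Cf=eC$, the matrices $A$ and $C$ induce mutually inverse maps between $\im(e)$ and $\im(f)$, and $A$ maps $\Ker(e)$ into $\Ker(f)$. So $(1)\Rightarrow(2)$. Clearly $(2)\Rightarrow(3)$. If (3) holds, let $C:R^2\to N\subseteq R^2$ be a left inverse of $A|_N$. Then $\det(C)=0$ and $CA$ is a projection onto $N$. So (\ref{EQ1}) holds and $(3)\Rightarrow(1)$.
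\end{proof}

We prove part (1) of Theorem \ref{TH1}. Let $R$ be a $WJ_{2,1}$ ring. Then (\ref{EQ1}) holds for each unimodular $A$. If $N$ is an invertible module generated by two elements, write $R^2=N\oplus N'$, so $N'\cong N^{-1}$, and let $A$ be the projection onto $N$ along $N'$. Choose $X\in SL_2(R)$ with $\Tr(AX)=0$. The component $N\to N$ of $X$ is multiplication by $\Tr(AX)$, so $XN\subseteq N'$. Both are direct summands of rank $1$, hence $XN=N'$ and $N\cong N^{-1}$.

Conversely, assume the two conditions of part (1) hold. Let $A$ be unimodular and let $N,N',M,M'$ be as in Lemma \ref{L3}(2). We have $M'\cong M^{-1}\cong N^{-1}\cong N'$ and $N\cong N^{-1}$, so the four modules are isomorphic. Choose isomorphisms $\sigma:M\to N'$ and $\tau:M'\to N$, and let $\gamma:M\to N$ be the inverse of $A|_N$. For $(\nu,s)\in R^2$ let
$$X_{\nu,s}:=\left[\begin{array}{cc}\nu\gamma&\tau\\ s\sigma&0\end{array}\right]:R^2=M\oplus M'\longrightarrow N\oplus N'=R^2.$$
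The diagonal blocks of $AX_{\nu,s}$ are $\nu 1_M$ and $0$, so $\Tr(AX_{\nu,s})=\nu$. Computing locally gives $\det(X_{\nu,s})=s\det(X_{0,1})$, and $X_{0,1}$ is invertible. Hence every determinant occurs and part (1) holds.

We prove part (2). The $J_{2,1}$ rings are the Hermite $WJ_{2,1}$ rings (see \cite{CPV2}, Prop.\ 8.1). Over a Hermite ring all invertible modules are generated by two elements by Corollary \ref{C3}(2). So it remains to show, for a Hermite ring $R$, that all unimodular matrices in $\M_2(R)$ are determinant liftable iff all the maps $\Pic(R)\to\Pic(R/Ra)$ are surjective.

For the `only if' part, let $\bar N$ be an invertible $R/Ra$-module. It is the image of an idempotent $\bar e\in\M_2(R/Ra)$. By (H1) we can lift $\bar e$ to $dA$, with $d\in R$ and $A$ unimodular. As $\bar e$ is unimodular, $d$ is a unit modulo $Ra$, so the reduction of $A$ has image $\bar N$. With $M$ as in Lemma \ref{L3}(2), $M/aM$ is a direct summand of rank $1$ contained in $\bar N$. Hence $M/aM=\bar N$.

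For the `if' part, let $A$ be unimodular, $\delta:=\det(A)$ and $\bar R:=R/R\delta$. The reduction $\bar A\in\M_2(\bar R)$ is locally equivalent to $\mathrm{Diag}(1,0)$. So $\im(\bar A)$ is an invertible direct summand of $\bar R^2$, and $\bar A:\bar R^2\to\im(\bar A)$ has a section $\bar\jmath$. Choose an invertible $R$-module $N$ with $N/\delta N\cong\im(\bar A)$. By Corollary \ref{C3}(1) applied to $\Hom(N,R^2)$, we can lift $\bar\jmath$ to a split injection $\jmath:N\to R^2$. The map $A\jmath$ is nonzero at the primes containing $\delta$ by the choice of $\bar\jmath$, and at the other primes because $A$ is invertible there. So $A\jmath$ is a split injection and Lemma \ref{L3} applies. Thus Theorem \ref{TH1} holds.

\section{Proof of Theorem \ref{TH2}}\label{S4}

Let $q\in\{n-1,n\}$ and let $E$ be a vector space of bilinear forms on $\kappa^n\times\kappa^q$, with $\kappa$ a field. We index bases of $\kappa^n$ as $u_1,\ldots,u_n$ and bases of $\kappa^q$ as $v_{n-q+1},\ldots,v_n$. A pair of bases is called \emph{good} for $E$ if no nonzero $A\in E$ satisfies $A(u_i,v_j)=0$ for all $i<j$. We identify a matrix with the list of its columns.

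\begin{proposition}\label{P1}
Let $R$ be a Hermite ring, $n\ge 2$ and $q\in\{n-1,n\}$. Let $(E_\p)_{\p\in\Sigma}$ be a constructible family of vector spaces of bilinear forms on $\kappa(\p)^n\times\kappa(\p)^q$ with $\dim E_\p\le n-2$. Then $\Sigma$ is reachable for $\mathcal X:=SL_n(R)\times SL_q(R)$ and the pairs of bases that are good for $E_\p$.
\end{proposition}

\begin{proof}
Call this statement $\mathcal P(n,q)$. For $n=2$ we have $E_\p=0$ and there is nothing to prove. For $n\ge 3$ we show that $\mathcal P(n-1,n-1)\Rightarrow\mathcal P(n,n-1)\Rightarrow\mathcal P(n,n)$. We start from $c\in R$ and bases $(u_i)$, $(v_j)$ of determinant $1$. All the parameters below are chosen in $Rc$, so the determinants and the reductions modulo $Rc$ of the bases do not change. We only consider primes $\p\in\Sigma\cap D(c)$, and we drop $\p$ from the notation. All the families that occur are constructible by the remarks before Lemma \ref{L2}.

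\medskip\textbf{Step 1: $\mathcal P(n,n-1)\Rightarrow\mathcal P(n,n)$.} Let $E_i$ be the space of those $A\in E$ with $A(u_l,\cdot)=0$ for all $l<i$, and let
$$W:=\sum_{i=1}^n\{A(u_i,\cdot)\,|\,A\in E_i\}\subseteq(\kappa^n)^*.$$
The $i$-th summand has dimension $\dim E_i-\dim E_{i+1}$ and $E_{n+1}=0$, so $\dim W\le n-2$. If $\alpha\otimes\varphi\in E$ with $\alpha\neq 0$, then $\varphi\in W$, as one sees by taking the least $i$ with $\alpha(u_i)\ne 0$.

For $t=(t_2,\ldots,t_n)$, let $\varphi_t$ be the linear form which is $1$ on $v_1$ and $0$ on all the $v_j+t_jv_1$ with $j\ge 2$. The map $t\mapsto\varphi_t$ is an affine bijection onto a hyperplane that misses $0$. Hence $\{t\,|\,\varphi_t\in W\}$ is empty or has dimension at most $n-3$ in $\kappa^{n-1}$. By Lemma \ref{L2} we can choose $t\in cR^{n-1}$ with $\varphi_t\notin W$ at all $\p$. We replace $v_j$ by $v_j+t_jv_1$ for $j\ge 2$ and let $V':=\bigoplus_{j\ge 2}Rv_j$.

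A form that vanishes on $\kappa^n\times(V'\otimes\kappa)$ is of the type $\alpha\otimes\varphi_t$. So restriction to $\kappa^n\times(V'\otimes\kappa)$ is injective on $E$. Applying $\mathcal P(n,n-1)$ to the restricted family, we get bases of $R^n$ and $V'$ which, together with $v_1$, are good for $E$.

\medskip\textbf{Step 2: $\mathcal P(n-1,n-1)\Rightarrow\mathcal P(n,n-1)$.} Now the second basis is $v_2,\ldots,v_n$. Let
$$K:=\{u\in\kappa^n\,|\,A(u,\cdot)=0\ \textup{for all}\ A\in E\}.$$
By Lemma \ref{L1} it suffices to treat separately the loci where the codimension of $K$ is $0$, is at least $2$, and is $1$. On the first one $E=0$.

\smallskip\emph{Assume $K$ has codimension at least $2$.} The set of $t$ with $u_1+\sum_{i\ge 2}t_iu_i\in K$ is empty or has codimension at least $2$ in $\kappa^{n-1}$. By Lemma \ref{L2} we can change $u_1$ so that $u_1\notin K$ at all $\p$. Then $E':=\{A\in E\,|\,A(u_1,\cdot)=0\}$ has dimension at most $n-3$. It embeds in the space of bilinear forms on $\bigl(\bigoplus_{i\ge 2}\kappa u_i\bigr)\times\kappa^{n-1}$. By $\mathcal P(n-1,n-1)$ we can change $u_2,\ldots,u_n$ and $v_2,\ldots,v_n$ so that no nonzero $A\in E'$ vanishes at all $(u_i,v_j)$ with $2\le i<j$. A form in $E$ that vanishes at all $(u_1,v_j)$ with $j\ge 2$ lies in $E'$. So the resulting bases are good for $E$.

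\smallskip\emph{Assume $K$ has codimension $1$.} Write $K=\Ker(\alpha)$. Then $E=\alpha\otimes H$, where $H\subseteq(\kappa^{n-1})^*$ is spanned by all the $A(u,\cdot)$ with $A\in E$, and $\dim H\le n-2$. The set of parameters $(t,t')$ for which both
$$u_1+\sum_{i\ge 3}t_iu_i\qquad\textup{and}\qquad u_2+\sum_{i\ge 3}t_i'u_i$$
lie in $K$ is empty if $u_3,\ldots,u_n\in K$, and has codimension $2$ otherwise. By Lemma \ref{L2} we can therefore assume that at no $\p$ do both $u_1$ and $u_2$ lie in $K$.

For $t=(t_3,\ldots,t_n)$, let $\psi_t$ be the linear form which is $1$ on $v_2$ and $0$ on all the $v_j+t_jv_2$ with $j\ge 3$. Consider
$$\Lambda:=\{s\in\kappa\,|\,u_1+su_2\in K\}\times\{t\in\kappa^{n-2}\,|\,\psi_t\in H\}.$$
The first factor has at most one point. The second is empty or has dimension at most $n-3$. So $\Lambda$ is empty or has codimension at least $2$, and Lemma \ref{L2} gives $(s,t)\in cR^{n-1}$ outside $\Lambda$ at all $\p$. We replace $u_1$ by $u_1+su_2$, and $v_j$ by $v_j+t_jv_2$ for $j\ge 3$.

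Suppose that $\alpha\otimes\psi$, with $\psi\in H$, vanishes at all $(u_i,v_j)$ with $i<j$. If $\alpha(u_1)\ne 0$, then $\psi=0$. If $\alpha(u_1)=0$, then $\alpha(u_2)\ne 0$ and $\psi_t\notin H$. In this case $\psi$ vanishes on $v_3,\ldots,v_n$, so it is a multiple of $\psi_t$, and again $\psi=0$. Thus the bases are good for $E$.
\end{proof}

We now prove Theorem \ref{TH2}. By (H2) we can assume that $L=(L_1,\ldots,L_r)$ is surjective. Let $E_\p$ be spanned by the $r$ linearly independent forms $(u,v)\mapsto L_l(uv^{\mathsf T})$ over $\kappa(\p)$. Proposition \ref{P1}, with $q=n$, $\Sigma=\Spec R$ and $c=1$, gives $g,h\in SL_n(R)$ whose columns $u_i$ and $v_j$ are good at all $\p$. This means that the vectors $L(u_iv_j^{\mathsf T})$ with $i<j$ generate $R^r$ modulo each prime ideal. So they generate $R^r$, which is the second assertion.

Given $\nu$ and $\Delta$, let $D:=\mathrm{Diag}(\Delta,1,\ldots,1)$ and choose a strictly upper triangular $T$ with $L(gTh^{\mathsf T})=\nu-L(gDh^{\mathsf T})$. Then $X:=g(D+T)h^{\mathsf T}$ satisfies $L(X)=\nu$ and $\det(X)=\Delta$. Thus Theorem \ref{TH2} holds.

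\section{Proof of Theorem \ref{TH3}}\label{S5}

Let $R$ be a $J_{n,n-1}$ ring. We only use that any $n-1$ homogeneous linear equations have a solution in $SL_n(R)$. By lifting coefficients, this property passes to all quotients of $R$.

For $(a,b)\in R^2$, consider the equations $ax_{12}=bx_{11}$ and $x_{1j}=0$ for $3\le j\le n$. For a solution in $SL_n(R)$ there exist $y,z\in R$ with $yx_{11}+zx_{12}=1$, and then $(a,b)=(ay+bz)(x_{11},x_{12})$. So $R$ is a Hermite ring.

Let $N$ be an invertible module over the Hermite ring $S:=R/\mathfrak i$. By Corollary \ref{C3}(2), $S^n$ has direct summands $N_1\cong N$ and $N_2\cong N^{\otimes(1-n)}$. The projective module $Q:=\Hom(N_1,S^n/N_2)$ has rank $n-1$, and its determinant $N_1^{\otimes(1-n)}\otimes N_2^{-1}$ is trivial. So $Q\cong S^{n-1}$ by the same corollary. Hence the kernel of the natural map $\M_n(S)\to Q$ contains some $X\in SL_n(S)$. Then $XN_1\subseteq N_2$, and equality holds as both are direct summands of rank $1$. Thus $N\cong N^{\otimes(1-n)}$ and part (1) holds.

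For part (2), let $R$ be an elementary divisor ring. By adding zero equations we can assume that $r=n-1$. We use induction on $n$, starting with the trivial case of a $1\times 1$ matrix and no equation. Let $n\ge 2$ and $\nu=L(X_0)$. By (H2) we can assume that $L=(L_1,\ldots,L_{n-1})$ is surjective.

Diagonal reduction of the unimodular matrix of coefficients of $L_1$ gives unimodular columns $u,v$ with $L_1(vu^{\mathsf T})=1$. Let $p:=L(vu^{\mathsf T})$, so $R^{n-1}/Rp\cong R^{n-2}$. By (H2) there is a unimodular column $w$ with $L(wu^{\mathsf T})=0$. By (H1), after a substitution $X\mapsto gXh$ with $g,h\in SL_n(R)$, we can assume that $u=w=e_1$, the first standard basis vector.

We apply the induction hypothesis to $L$ modulo $Rp$ on the lower right $(n-1)\times(n-1)$ block. We get a matrix $Y$ supported on this block and $s\in R$ such that $L(Y)=-sp$ and the lower right block of $X_0+Y$ has determinant $1$. For $t\in R$ let
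$$X_t:=X_0+Y+sve_1^{\mathsf T}+te_1e_1^{\mathsf T}.$$
Then $L(X_t)=\nu$ and $\det(X_t)=\det\bigl(X_0+Y+sve_1^{\mathsf T}\bigr)+t$. So every determinant occurs, and Theorem \ref{TH3} holds.

\section{Rings of continuous functions}\label{S6}

In this section $\Omega$ is a compact Hausdorff space of covering dimension at most $2$, and $C(\Omega)$ is its ring of complex valued continuous functions. We identify finitely generated projective $C(\Omega)$-modules with vector bundles on $\Omega$ (see \cite{swa}). We use two standard facts.

\medskip\textbf{(T1)} Each finite open cover of $\Omega$ has a finite open refinement which is the union of three families, each consisting of pairwise disjoint sets (see \cite{ost} or \cite{eng}, Ch.\ 3).

\smallskip\textbf{(T2)} Each continuous map from a closed subset of $\Omega$ to a simply connected manifold extends to $\Omega$. (Up to homotopy, the map factors through a subcomplex of the nerve of a finite cover, and this nerve can be chosen of dimension at most $2$. One extends over the nerve and uses Borsuk's homotopy extension theorem.)

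\medskip
Applying (T2) to complex projective spaces, we see that line bundles on closed subsets of $\Omega$ extend to $\Omega$.

The first lemma is a special case of known selection theorems (see \cite{usp} and \cite{GV}). We include a proof along the same lines.

\begin{lemma}\label{L4}
Let $\mathcal B\subseteq\C^k$ be a nonempty open ball. Let $\Gamma\subseteq\Omega\times\mathcal B$ be a closed set such that each fiber $\Gamma_x$ lies in a complex algebraic subset of $\C^k$ of codimension at least $2$. Then there is a continuous map $s:\Omega\to\mathcal B$ with $s(x)\notin\Gamma_x$ for all $x\in\Omega$.
\end{lemma}

\begin{proof}
Call a finite set $\sigma\subset\mathcal B$ \emph{free at} $x$ if its convex hull misses $\Gamma_x$. This is an open condition on $x$. If $\sigma$ is free at $x$ and $|\sigma|\le 2$, then $\sigma\cup\{b\}$ is free at $x$ for all $b\in\mathcal B$ outside a semialgebraic set of real dimension at most $(2k-4)+2$.

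We construct successively three finite indexed families $\mathcal C_1,\mathcal C_2,\mathcal C_3$ of closed sets, the interiors of the members of each family covering $\Omega$. To each member $C$ we attach a point $b_C\in\mathcal B$, with the following property: if $x$ lies in members $C_1,\ldots,C_l$ of distinct families, then $\{b_{C_1},\ldots,b_{C_l}\}$ is free at $x$.

Suppose the earlier families are given and let $x\in\Omega$. They yield finitely many such sets $\sigma$ at $x$, including the empty set, and $|\sigma|\le 2$. Choose $b$ such that all the sets $\sigma\cup\{b\}$ are free at $x$. Then choose a closed neighborhood of $x$ on which they remain free and which meets no earlier member that misses $x$. By compactness, finitely many of these neighborhoods form the next family.

By (T1) there is a finite open cover $\mathcal V_1\cup\mathcal V_2\cup\mathcal V_3$ which refines all three families, each $\mathcal V_i$ consisting of disjoint sets. For $V\in\mathcal V_i$ choose $C(V)\in\mathcal C_i$ containing $V$. If $(\theta_V)$ is a subordinate partition of unity, then $s:=\sum_V\theta_Vb_{C(V)}$ has the required property.
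\end{proof}

Let $\mathcal F$ be the variety of complete flags $F=(F_0\subset\cdots\subset F_n)$ in $\C^n$.

\begin{lemma}\label{L5}
Let $n\ge 3$ and let $E\subseteq\M_n(\C)$ be a subspace of dimension $n-1$ that contains a matrix of rank at least $2$. Then the pairs $(F',F)\in\mathcal F^2$ for which some nonzero $A\in E$ satisfies $AF_i'\subseteq F_i$ for all $i$ form an algebraic subset of codimension at least $2$.
\end{lemma}

\begin{proof}
The set is closed because $\mathbb P(E)$ is complete. Consider the upper triangular matrices of rank $\rho$ in which the columns outside the span of the preceding ones have indices $j_1<\cdots<j_\rho$. They depend on at most
$$\sum_{l=1}^{\rho}\bigl(j_l+(n-j_l-\rho+l)\bigr)=n\rho-\tfrac12\rho(\rho-1)$$
parameters. All matrices of rank $\rho$ form one orbit of $GL_n(\C)^2$, of dimension $2n\rho-\rho^2$. We count in two ways the triples $(A,F',F)$ with $A$ of rank $\rho$ and $AF_i'\subseteq F_i$ for all $i$. It follows that, for a fixed such $A$, the pairs $(F',F)$ have codimension at least $n\rho-\frac12\rho(\rho+1)$.

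This number is $n-1$ for $\rho=1$ and is at least $2n-3\ge n$ for $2\le\rho\le n$. As $\dim\mathbb P(E)=n-2$ and the rank $1$ locus in $\mathbb P(E)$ has dimension at most $n-3$, the lemma follows.
\end{proof}

\begin{proposition}\label{P2}
Let $n\ge 2$. If $R:=C(\Omega)$ is a Hermite ring and $n\Pic(R)=0$, then $R$ is a $J_{n,n-1}$ ring.
\end{proposition}

\begin{proof}
Assume $n=2$ and let $A\in\M_2(R)$ be unimodular. On the closed set where $\det(A)$ vanishes, $x\mapsto\Ker\bigl(A(x)\bigr)^\perp$ is a continuous map to $\mathbb P^1(\C)$. By (T2) it extends to $\Omega$. This gives a line subbundle on which $A$ vanishes nowhere, so $A$ is determinant liftable by Lemma \ref{L3}. Hence $R$ is a $J_{2,1}$ ring by Theorem \ref{TH1}(1) and (H2).

Assume $n\ge 3$. Let $L:\M_n(R)\to R^{n-1}$ be surjective, with fibers $L_x$. Let $E_x$ be the space of all $A\in\M_n(\C)$ such that $X\mapsto\Tr(AX)$ vanishes on $\Ker(L_x)$; it has dimension $n-1$. For $F\in\mathcal F$ let
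$$\mathfrak n_F:=\{T\in\M_n(\C)\,|\,TF_i\subseteq F_{i-1}\ \textup{for all}\ i\ge 1\}.$$
Call $(g,F)\in GL_n(\C)\times\mathcal F$ \emph{good at} $x$ if $L_x(g\mathfrak n_F)=\C^{n-1}$. This is an open condition on $(x,g,F)$. It fails iff some nonzero $A\in E_x$ satisfies $AgF_i\subseteq F_i$ for all $i$. We construct a continuous map $(g,F):\Omega\to SL_n(\C)\times\mathcal F$ which is good everywhere.

\medskip\textbf{Step 1: the rank $1$ locus.} Let $Z$ be the closed set of those $x$ for which all matrices in $E_x$ have rank at most $1$. In such a space, of dimension at least $2$, the nonzero matrices have either a common image or a common kernel, but not both. So $Z$ is a disjoint union of closed sets $Z_1$ and $Z_2$. On $Z_1$ there are line subbundles $a$ and $\ell$ of the trivial bundle $\C^n$ such that
$$\Ker(L_x)=\{X\,|\,Xa_x\subseteq\ell_x\}.$$
On $Z_2$ the same holds with $X^{\mathsf T}$ in place of $X$.

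Over $Z_1$, the map $L$ trivializes $\Hom(a,\C^n/\ell)$. Taking determinants gives $\ell\cong a^{\otimes(1-n)}$. As $a$ extends to $\Omega$, the bundle $a^{\otimes n}$ is trivial, so $\ell\cong a$. The ring $C(Z_1)$ is a quotient of $R$, hence a Hermite ring. By Corollary \ref{C3}(2), both $a^\perp$ and $\ell^\perp$ are sums of $a^{-1}$ and a trivial bundle.

So there are continuous $g$ and $F$ on $Z_1$ with $ga=\ell$, $ga^\perp=\ell^\perp$ and $F_{n-1}=a^\perp$. Rescaling $g$ on $a$, we can assume that $\det(g)=1$. The space $g\mathfrak n_F$ contains all the maps that kill $a^\perp$ and send $a$ into $\ell^\perp$. Thus $(g,F)$ is good on $Z_1$.

Over $Z_2$ we apply this construction to $X\mapsto L(X^{\mathsf T})$ and transpose the result. This is possible because $(g\mathfrak n_F)^{\mathsf T}=g^{\mathsf T}\mathfrak n_{F^\sharp}$, where $F^\sharp$ is the image under $(g^{\mathsf T})^{-1}$ of the flag of annihilators of $F$.

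\medskip\textbf{Step 2: extension and perturbation.} As $SL_n(\C)\times\mathcal F$ is simply connected, $(g,F)$ extends from $Z$ to $\Omega$ by (T2). For $(S,S')$ in a ball $\mathcal B\subset\M_n(\C)^2$ centered at $0$, consider the pair
\begin{equation}\label{EQ2}
\bigl(g(x)(I_n+S),\,(I_n+S')F(x)\bigr).
\end{equation}
We take $\mathcal B$ so small that $I_n+S'$ is invertible, $|\det(I_n+S)-1|<1$, and the pair (\ref{EQ2}) is good at all $x$ in the compact set $Z$.

Let $\Gamma$ be the closed set of those $\bigl(x,(S,S')\bigr)\in\Omega\times\mathcal B$ for which (\ref{EQ2}) is not good at $x$. For $x\in Z$ we have $\Gamma_x=\emptyset$. For $x\notin Z$, the morphism
$$GL_n(\C)^2\to\mathcal F^2,\qquad(h,h')\mapsto\bigl(g(x)hh'F(x),\,h'F(x)\bigr)$$
is a submersion, so by Lemma \ref{L5} the set $\Gamma_x$ lies in an algebraic set of codimension at least $2$. Lemma \ref{L4} now gives a continuous pair which is good everywhere. We divide its first component by the principal $n$-th root of its determinant and call the result $(g,F)$ again.

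\medskip\textbf{Step 3: solving the system.} Let $\nu\in R^{n-1}$ and $\Delta\in R$. Let $\pi$ be the orthogonal projection onto $F_1$ and let $D:=I_n+(\Delta-1)\pi$. The bundle map $T\mapsto L(gT)$ from $\mathfrak n_F$ to the trivial bundle $\C^{n-1}$ is surjective. So $\mathfrak n_F$ has a section $T$ with $L(gT)=\nu-L(gD)$. The matrix $D+T$ preserves $F$ and acts on the successive quotients by $\Delta,1,\ldots,1$. Hence $X:=g(D+T)$ satisfies $L(X)=\nu$ and $\det(X)=\Delta$.
\end{proof}

\section{Proof of Theorem \ref{TH4}}\label{S7}

We use Stone--\v{C}ech remainders, following the idea of Gillman and Henriksen \cite{GH1}, who obtained from them Hermite rings that are not elementary divisor rings.

Let $K$ be the complex obtained by attaching a $2$-cell to a circle by a map of degree $m$. Its group of complex line bundles is $H^2(K,\mathbb Z)\cong\mathbb Z/m\mathbb Z$. Let $Y:=\mathbb N\times K$, let $\beta Y$ be its Stone--\v{C}ech compactification, and let
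$$\Omega:=\beta Y\setminus Y,\qquad R_m:=C(\Omega).$$
The space $\Omega$ is closed in $\beta Y$, and $\dim\beta Y=\dim Y=2$ (see \cite{eng}, Ch.\ 3). So Section \ref{S6} applies to $K$, $\beta Y$ and $\Omega$. The ring $R_m$ is the quotient of the ring of bounded continuous functions on $Y$ by the ideal of those that tend to $0$ at infinity.

We check that $R_m$ is a Hermite ring. Represent a pair of its elements by a bounded continuous map $(f_1,f_2):Y\to\C^2$. A point has codimension $2$ in $\C^2$. So by Lemma \ref{L4} we can change this map on each $\{k\}\times K$ by less than $1/k$ to make it nowhere zero. This does not change the pair in $R_m$. Let $d:=(|f_1|^2+|f_2|^2)^{1/2}$ and $f_i':=f_i/d$. These functions are bounded and continuous, $(f_1,f_2)=d(f_1',f_2')$, and $f_1'\overline{f_1'}+f_2'\overline{f_2'}=1$. So $R_m$ is a Hermite ring.

We check that $m\Pic(R_m)=0$. A line bundle on $\Omega$ extends to a line bundle $N$ on $\beta Y$. We embed $N^{\otimes m}$ in a trivial bundle. It is trivial on each $\{k\}\times K$, so it has a section of norm $1$ over $Y$. This section is bounded, hence it extends to $\beta Y$. By continuity the extension is a section of $N^{\otimes m}$ of norm $1$. So $N^{\otimes m}$ is trivial.

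We check that $\Pic(R_m)$ has an element of order $m$. Let $N_0$ be a line bundle of order $m$ on $K$. Let $N$ be its pullback by the map $\beta Y\to K$ that extends the projection $Y\to K$. If $N^{\otimes j}$ is trivial on $\Omega$, then it is trivial on an open neighborhood of $\Omega$. The complement of this neighborhood is a compact subset of $Y$, so the neighborhood contains $\{k\}\times K$ for large $k$. Hence $N_0^{\otimes j}$ is trivial and $m$ divides $j$.

Thus $\Pic(R_m)$ has exponent $m$. If $R_m$ is a $J_{n,n-1}$ ring, then $m$ divides $n$ by Theorem \ref{TH3}(1). The converse follows from Proposition \ref{P2}. So Theorem \ref{TH4} holds.

\begin{thebibliography}{99}

\bibitem{CPV1} G.\ C\u{a}lug\u{a}reanu, H.\ F.\ Pop, A.\ Vasiu, \emph{Matrix invertible extensions over commutative rings. Part I: general theory}, J.\ Pure Appl.\ Algebra (2025); arXiv:2404.05780.

\bibitem{CPV2} G.\ C\u{a}lug\u{a}reanu, H.\ F.\ Pop, A.\ Vasiu, \emph{Matrix invertible extensions over commutative rings. Part II: determinant liftability}, Linear Algebra Appl.\ (2025).

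\bibitem{CPV3} G.\ C\u{a}lug\u{a}reanu, H.\ F.\ Pop, A.\ Vasiu, \emph{Matrix invertible extensions over commutative rings. Part III: Hermite rings}, arXiv:2405.01234.

\bibitem{eng} R.\ Engelking, \emph{Theory of dimensions, finite and infinite}, Heldermann Verlag, Lemgo, 1995.

\bibitem{fre} J.\ Fresnel, work on the conditions $J_{n,r}$ over Euclidean domains, quoted here from \cite{CPV2}, Sect.\ 1.

\bibitem{GH1} L.\ Gillman, M.\ Henriksen, \emph{Rings of continuous functions in which every finitely generated ideal is principal}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{82} (1956), 366--391.

\bibitem{GH2} L.\ Gillman, M.\ Henriksen, \emph{Some remarks about elementary divisor rings}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{82} (1956), 362--365.

\bibitem{GV} V.\ Gutev, V.\ Valov, \emph{Dense families of selections and finite-dimensional spaces}, Set-Valued Anal.\ \textbf{11} (2003); arXiv:math/0111254.

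\bibitem{HM} C.\ H\"agg, A.\ M\"ortberg, \emph{A B\'ezout domain that is not an elementary divisor domain}, arXiv:2609.35229.

\bibitem{lor} D.\ Lorenzini, \emph{Elementary divisor domains and B\'ezout domains}, J.\ Algebra \textbf{371} (2012), 609--619.

\bibitem{ost} P.\ A.\ Ostrand, \emph{Covering dimension in general spaces}, General Topology Appl.\ \textbf{1} (1971), 209--221.

\bibitem{swa} R.\ G.\ Swan, \emph{Vector bundles and projective modules}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{105} (1962), 264--277.

\bibitem{usp} V.\ V.\ Uspenskij, \emph{A selection theorem for $C$-spaces}, Topology Appl.\ \textbf{85} (1998), 351--374.

\bibitem{WW} R.\ Wiegand, S.\ Wiegand, \emph{Finitely generated modules over Bezout rings}, Pacific J.\ Math.\ \textbf{58} (1975), 655--664.

\end{thebibliography}

\end{document}
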